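\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title[Horizontal-strip LLT polynomials and weighted graphs]{A short proof that a horizontal-strip LLT polynomial is determined by its weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tom proved that the LLT polynomial of a sequence of rows depends only on an associated weighted graph. We give a short, self-contained proof. We express the LLT polynomial as an average count of the flags preserved by a random nilpotent matrix over a finite field, and we show that the weighted graph determines the distribution of the Jordan type of this matrix.
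\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

The LLT polynomials $G_{\bm\lambda}(\bm x;q)$ of Lascoux, Leclerc, and Thibon \cite{llt} are $q$-analogues of products of skew Schur functions. They are the building blocks of the Haglund--Haiman--Loehr formula for Macdonald polynomials \cite{hhl} and of the Shuffle Theorem of Carlsson and Mellit \cite{shuffle}.

When $\bm\lambda$ consists of single cells, $G_{\bm\lambda}(\bm x;q)$ is a plethystic transform of the chromatic quasisymmetric function of a unit interval graph \cite{shuffle}. Gagnon \cite{gagnon} realized these chromatic functions, and also the vertical-strip LLT polynomials, through induced characters of $\mathrm{GL}_n(\mathbb F_q)$. Bardestani, Mallahi-Karai, Ram, and Salmasian \cite{bmrs} used the same chromatic functions to count the matrices of each Jordan type in an ad-nilpotent ideal. Recently, Mallahi-Karai, Ram, and Salmasian \cite{mrs} announced that such counts in the incidence algebra of any poset depend only on its comparability graph.

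When $\bm\lambda$ consists of rows, Tom \cite{tom1} attached to it a weighted graph $\Pi(\bm\lambda)$, and in \cite{tom2} he proved that this graph determines $G_{\bm\lambda}(\bm x;q)$. His proof, the only one we know of, is a double induction on a deletion-contraction relation. To apply the relation to two sequences of rows at once, he rearranges both of them. This requires a long case analysis of minimal noncommuting paths, strict pairs, strict sequences, and local rotations.

In this paper we give a new proof of Tom's result, Theorem \ref{thm:main}, that needs none of this analysis and no relations among LLT polynomials. We view the rows as real intervals and partially order them from left to right. The weighted graph and this order define a random nilpotent matrix, and Lemma \ref{lem:key} says that $G_{\bm\lambda}(\bm x;q)$ is the average of its invariant flag generating function. The order can then be changed by transposing and conjugating matrices. The only facts we quote are the Bruhat decomposition and that a matrix is conjugate to its transpose. Section \ref{section:background} states the theorem, Section \ref{section:maintheorem} deduces it from Lemma \ref{lem:key}, and Section \ref{section:keylemma} proves that lemma.

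Several of the ideas come from earlier work. For single cells, Lemma \ref{lem:key} is a reformulation of results in \cite{bmrs,gagnon}, and Proposition \ref{prop:equivalent} is a special case of the theorem announced in \cite{mrs}. Our induction is a weighted version of the replacement principle of \cite{mrs}. It follows the classical method of proving comparability invariance by reversing autonomous subsets \cite{dpw,gallai}, and these reversals play the role of Tom's rotations and local rotations. The degree-by-degree conjugation in Section \ref{section:keylemma} is the usual way of reducing to a transversal slice, as in Kostant's work \cite{kostant}.

\section{Background}\label{section:background}

We follow the conventions of \cite{tom2}. For integers $a\geq b\geq 0$, the \emph{row} $R=a/b$ consists of $|R|=a-b$ cells, whose \emph{contents} from left to right are $b,b+1,\ldots,a-1$. We identify $R$ with its set of contents and write $R^+=(a+1)/(b+1)$. A \emph{horizontal-strip} is a sequence of rows $\bm\lambda=(R_1,\ldots,R_n)$.

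A \emph{tableau} $\bm T$ of shape $\bm\lambda$ puts a positive integer in each cell so that every row weakly increases. For $i<j$, a cell of content $c$ in $R_i$ and a cell of content $c'$ in $R_j$ form an \emph{inversion} if $c=c'$ and the first cell has the larger entry, or if $c=c'+1$ and the second cell has the larger entry. Let $\inv(\bm T)$ count the inversions and let $\bm x^{\bm T}$ be the product of $x_k$ over all entries $k$. The \emph{LLT polynomial} of $\bm\lambda$ is
\begin{equation}
G_{\bm\lambda}(\bm x;q)=\sum_{\bm T}q^{\inv(\bm T)}\bm x^{\bm T}.
\end{equation}

\begin{definition}\cite{tom1}
Let $\bm\lambda=(R_1,\ldots,R_n)$ with $R_i=a_i/b_i$. The \emph{weighted graph} $\Pi(\bm\lambda)$ has vertices $1,\ldots,n$. The vertex $i$ has weight $w_i=|R_i|$, and for $i<j$ the pair $\{i,j\}$ has weight
\begin{equation}
M_{i,j}=M_{j,i}=\begin{cases}|R_i\cap R_j|&\text{ if }b_i\leq b_j,\\ |R_i\cap R_j^+|&\text{ if }b_i>b_j.\end{cases}
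\end{equation}
The edges are the pairs of positive weight. An \emph{isomorphism} of weighted graphs is a bijection of vertices that preserves all the weights.
\end{definition}

\begin{example}\label{ex:star}
Let $\bm\lambda=(2/0,3/2,5/3,6/1)$ and $\bm\mu=(2/0,4/2,5/4,6/1)$. Each weighted graph is a star whose centre has weight $5$ and whose leaves, of weights $2,1,2$, are attached by edges of weights $1,1,2$. An isomorphism is given by exchanging the vertices $2$ and $3$.
\end{example}

\begin{theorem}\label{thm:main}\cite{tom2}
For any horizontal-strips $\bm\lambda$ and $\bm\mu$ with $\Pi(\bm\lambda)\cong\Pi(\bm\mu)$, we have $G_{\bm\lambda}(\bm x;q)=G_{\bm\mu}(\bm x;q)$.
\end{theorem}

An empty row is an isolated vertex of weight zero and has no effect on the LLT polynomial, so from now on all rows are nonempty.

\section{Proof of Theorem \ref{thm:main}}\label{section:maintheorem}

We begin with the standard device of shifting the contents of each row by a different small amount. This removes the case distinctions from both definitions above.

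\begin{definition}
An \emph{arrangement} $\cI$ is a finite family of open intervals $I_i=(l_i,r_i)$ whose lengths $w_i=r_i-l_i$ are positive integers, with $l_i-l_j\notin\mathbb Z$ for $i\neq j$. Its weighted graph $\Pi(\cI)$ has vertex weights $w_i$ and edge weights
\begin{equation}
M_{i,j}=\lceil\operatorname{length}(I_i\cap I_j)\rceil.
\end{equation}
The \emph{cells} of $I_i$ are the real numbers $l_i,l_i+1,\ldots,r_i-1$. A \emph{tableau} of $\cI$ is a function $T$ from the set of all cells to the positive integers with $T(u)\leq T(u+1)$ whenever $u$ and $u+1$ are cells. We set
\begin{equation}
\inv(T)=|\{(u,v):\ u<v<u+1,\ T(u)>T(v)\}|
\end{equation}
and $G_{\cI}(\bm x;q)=\sum_Tq^{\inv(T)}\bm x^T$.
\end{definition}

Note that two cells differ by an integer only if they belong to the same interval.

\begin{proposition}\label{prop:dictionary}
Let $\bm\lambda=(a_1/b_1,\ldots,a_n/b_n)$ and let $\cI$ be the arrangement with $I_i=(b_i+i/n,\ a_i+i/n)$. Then $G_{\cI}(\bm x;q)=G_{\bm\lambda}(\bm x;q)$ and $\Pi(\cI)=\Pi(\bm\lambda)$.
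\end{proposition}

\begin{proof}
Send the cell of content $c$ in $R_i$ to $c+i/n$. Let $i<j$ and $\delta=(j-i)/n$, so that $0<\delta<1$. Cells of content $c$ in $R_i$ and $c'$ in $R_j$ are sent to numbers less than $1$ apart exactly when $c=c'$, in which case the first number is smaller, or $c=c'+1$, in which case the second is smaller. So the two notions of inversion agree.

The length of $I_i\cap I_j$ is the positive part of $\min\{a_i-\delta,a_j\}-b_j$ if $b_i\leq b_j$, and of $\min\{a_i,a_j+\delta\}-b_i$ if $b_i>b_j$. Rounding up gives $|R_i\cap R_j|$ and $|R_i\cap R_j^+|$ respectively.
\end{proof}

\begin{definition}
For an arrangement $\cI$, we write $i\lhd j$ if $l_i+1<l_j$ and $r_i+1<r_j$. This is a strict partial order.
\end{definition}

\begin{proposition}\label{prop:order}
Let $i,j,k$ be distinct vertices of $\Pi(\cI)$.
\begin{enumerate}
\item The vertices $i$ and $j$ are comparable if and only if $M_{i,j}<\min\{w_i,w_j\}$.
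\item If $i\lhd j$, then $M_{i,j}=\max\{0,\lceil r_i-l_j\rceil\}$.
\item If $i\lhd j\lhd k$, then $M_{i,k}=0$ or $M_{i,k}<\min\{M_{i,j},M_{j,k}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The length of $I_i\cap I_j$ is the positive part of $\min\{w_i,w_j,r_i-l_j,r_j-l_i\}$, and the last two of these numbers are not integers. The relation $i\lhd j$ says exactly that $r_i-l_j<\min\{w_i,w_j\}-1$. This gives Parts 1 and 2. If $i\lhd j\lhd k$, then $r_i-l_k$ is less than both $r_i-l_j-1$ and $r_j-l_k-1$, so Part 3 follows from Part 2.
\end{proof}

Now fix a prime power $q$. All matrices have entries in $\mathbb F_q$.

\begin{definition}\label{def:matrices}
Let $\cN(\cI)$ be the set of block matrices $N=(N_{i,j})$, where $N_{i,j}$ has size $w_i\times w_j$, that satisfy the following conditions.
\begin{enumerate}
\item Each $N_{i,i}$ is the Jordan block with ones just above the diagonal and zeros elsewhere.
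\item If $i\lhd j$, then the $(s,t)$ entry of $N_{i,j}$ is arbitrary, or \emph{free}, when
\begin{equation}\label{eq:free}
(w_i-s)+(t-1)\geq M_{i,j},
\end{equation}
and is zero otherwise.
\item All other blocks are zero.
\end{enumerate}
\end{definition}

These matrices are nilpotent, and the set $\cN(\cI)$ depends only on $\Pi(\cI)$ and the order $\lhd$. If $i\lhd j$ and $M_{i,j}=0$, then every entry of $N_{i,j}$ is free.

A \emph{flag} in a finite vector space $V$ is a chain of subspaces $0=V_0\subseteq V_1\subseteq\cdots$ with $V_c=V$ for large $c$. Its \emph{monomial} is $\prod_cx_c^{\dim V_c-\dim V_{c-1}}$. For a square matrix $N$, let $F_N(\bm x)$ be the sum of the monomials of the flags that $N$ \emph{preserves}, meaning that $NV_c\subseteq V_c$ for all $c$. This series depends only on the conjugacy class of $N$. The following formula is proved in Section \ref{section:keylemma}.

\begin{lemma}\label{lem:key}
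For every arrangement $\cI$ and every prime power $q$, we have
\begin{equation}
G_{\cI}(\bm x;q)=\frac1{|\cN(\cI)|}\sum_{N\in\cN(\cI)}F_N(\bm x).
\end{equation}
\end{lemma}

\begin{example}
For $\bm\lambda=(2/0,3/1)$ we have $1\lhd 2$ and $M_{1,2}=1$, so $\cN(\cI)$ consists of the matrices
\[
\left(\begin{array}{cc|cc}0&1&*&*\\0&0&0&*\\\hline 0&0&0&1\\0&0&0&0\end{array}\right).
\]
Each has a two-dimensional kernel and so preserves $1+q$ lines. This is indeed the coefficient of $x_1x_2^3$ in $G_{\bm\lambda}(\bm x;q)$.
\end{example}

\begin{remark}
If $N$ is nilpotent of Jordan type $\nu$, then $F_N(\bm x)$ is the modified Hall--Littlewood polynomial $\tilde H_\nu(\bm x;q)$; see \cite[Lemma 2.8]{ram}. So Lemma \ref{lem:key} interprets the Hall--Littlewood coefficients of $G_{\bm\lambda}(\bm x;q)$ as probabilities. We will not need this.
\end{remark}

\begin{definition}
Two arrangements are \emph{equivalent}, written $\cI\sim\cI'$, if uniformly random elements of $\cN(\cI)$ and of $\cN(\cI')$ lie in each conjugacy class with the same probability.
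\end{definition}

Our goal is to show that arrangements with the same weighted graph are equivalent. The first example is the \emph{reflection} $-\cI$, whose intervals are $(-r_i,-l_i)$. It has the same weighted graph as $\cI$ and the opposite order.

\begin{lemma}\label{lem:reflect}
We have $\cI\sim-\cI$.
\end{lemma}

\begin{proof}
Transpose $N\in\cN(\cI)$ and then reverse the order of the coordinates within each block. The result is conjugate to $N$. The $(s,t)$ entry of block $(i,j)$ moves to position $(w_j+1-t,w_i+1-s)$ of block $(j,i)$. This fixes the Jordan blocks and exchanges the two summands in \eqref{eq:free}, so it gives a bijection from $\cN(\cI)$ to $\cN(-\cI)$.
\end{proof}

In the next two lemmas, $\cI$ and $\cI'$ are arrangements on the same index set with the same weighted graph $\Pi$, and their orders are $\lhd$ and $\lhd'$. By Proposition \ref{prop:order}, Part 1, these orders have the same comparable pairs. Let $D(\cI,\cI')$ be the graph on the index set whose edges are the pairs that they order in opposite ways.

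\begin{lemma}\label{lem:component}
Let $S$ be a connected component of $D(\cI,\cI')$ with $|S|\geq 2$, and let $k\notin S$. If $k\lhd i$ for some $i\in S$, then $k\lhd j$ and $M_{k,j}=0$ for every $j\in S$. The same holds with $\rhd$ in place of $\lhd$.
\end{lemma}

\begin{proof}
Let $j$ be a neighbour of $i$ in $D(\cI,\cI')$. Since $k\notin S$, the two orders agree on $\{k,i\}$ and on $\{k,j\}$. In one of the orders $i$ precedes $j$, so $k$ precedes $j$ in that order and hence in both. Thus one order contains the chain $k,i,j$ and the other contains the chain $k,j,i$. By Proposition \ref{prop:order}, Part 3, each of $M_{k,i}$ and $M_{k,j}$ is zero or smaller than the other, so both are zero. Repeating this along paths in $S$ proves the first statement, and reflecting both arrangements gives the second.
\end{proof}

\begin{lemma}\label{lem:longest}
Suppose that $\Pi$ is connected, and let $p$ be a vertex of largest weight. Then $p$ is an isolated vertex of $D(\cI,\cI')$ or of $D(\cI,-\cI')$.
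\end{lemma}

\begin{proof}
Let $A=\{i:\ i\lhd p\}$ and $B=\{i:\ p\lhd i\}$, and define $A'$ and $B'$ likewise using $\lhd'$. Then $A\sqcup B=A'\sqcup B'$, and we must show that $\{A,B\}=\{A',B'\}$. It is enough to prove that $A\subseteq A'$ or $A\subseteq B'$. Indeed, by reflecting the arrangements and exchanging their roles, it then follows that each of the two partitions refines the other.

Put $z=l_p-1$. Because $w_i\leq w_p$, we have $i\in A$ if and only if $l_i<z$. We first show that $A$ induces a connected subgraph of $\Pi$. Follow a path in $\Pi$ from any $i\in A$ to $p$. The first edge that leaves $A$ joins an interval starting before $z$ to an interval starting at or after $z$, so the first of these intervals contains $z$. The intervals containing $z$ are pairwise adjacent and all belong to $A$, so $A$ is connected.

Now let $i,j\in A$ be adjacent in $\Pi$, say with $r_i<r_j$. Since $l_j<l_p$, we have $I_i\cap I_p\subseteq I_i\cap I_j$, so $M_{i,j}\geq M_{i,p}$. We also have $M_{i,j}>0$. By Proposition \ref{prop:order}, Part 3, we can have neither $i\lhd'p\lhd'j$ nor $j\lhd'p\lhd'i$. So $i$ and $j$ are both in $A'$ or both in $B'$, and because $A$ is connected, we conclude that $A\subseteq A'$ or $A\subseteq B'$.
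\end{proof}

\begin{example}
In Example \ref{ex:star}, exchange the labels $2$ and $3$ in $\bm\mu$. The order of $\bm\lambda$ is generated by $1\lhd 2\lhd 3$ and $1\lhd 4$, and the order of $\bm\mu$ by $1\lhd'3\lhd'2$ and $1\lhd'4$. The only edge of $D(\cI,\cI')$ is $\{2,3\}$, and the longest interval $p=4$ is isolated. The vertex $1$ precedes both $2$ and $3$, and $M_{1,2}=M_{1,3}=0$.
\end{example}

\begin{proposition}\label{prop:equivalent}
If $\cI$ and $\cI'$ are arrangements on the same index set with the same weighted graph $\Pi$, then $\cI\sim\cI'$.
\end{proposition}

\begin{proof}
We use induction on the number of intervals $n$. There is nothing to prove for $n\leq 1$, so let $n\geq 2$. We first claim that
\begin{equation}\label{eq:claim}
\text{if }D(\cI,\cI')\text{ is disconnected, then }\cI\sim\cI'.
\end{equation}
Let $S$ range over the components of $D(\cI,\cI')$, and let $\cI_S$ be the arrangement of the intervals indexed by $S$. A uniformly random element of $\cN(\cI)$ has the form
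\[
N=\Big(\bigoplus_SN_S\Big)+X,
\]
where the $N_S\in\cN(\cI_S)$ and $X\in\mathcal X$ are independent and uniform. Here $\mathcal X$ is the space of matrices supported on the free entries between different components. The two orders agree between different components, so $\cI'$ gives the same space $\mathcal X$.

If $|S|=1$, then $N_S$ is the same fixed Jordan block for both arrangements. Suppose that $|S|\geq 2$ and $k\notin S$. By Lemma \ref{lem:component}, the entries of the blocks $(k,i)$ with $i\in S$ are either all free or all zero, and the same is true of the blocks $(i,k)$. So conjugating by an invertible matrix $g$ that acts only on the coordinates of $S$ maps $\mathcal X$ onto itself, while replacing $N_S$ by $gN_Sg^{-1}$. Therefore, once the $N_S$ are given, the distribution of the conjugacy class of $N$ depends only on the conjugacy classes of the $N_S$. By induction $\cI_S\sim\cI'_S$ for every $S$, and \eqref{eq:claim} follows.

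If $\Pi$ is connected, then $\cI\sim\cI'$ or $\cI\sim-\cI'$ by Lemma \ref{lem:longest} and \eqref{eq:claim}, and we are done by Lemma \ref{lem:reflect}.

If $\Pi$ is disconnected, then in each arrangement its components occupy disjoint segments of the line, and vertices in different components are ordered as these segments are. Let $C$ be the leftmost component in $\cI$. By Lemma \ref{lem:reflect}, we may assume that the rightmost component $C'$ in $\cI'$ is different from $C$. Form $\cI''$ from $\cI'$ by translating the intervals of $C$ to the left by a large integer, which does not change the weighted graph. No edge of $D(\cI,\cI'')$ leaves $C$ and no edge of $D(\cI'',\cI')$ leaves $C'$, so \eqref{eq:claim} gives $\cI\sim\cI''\sim\cI'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:key}]
Let $\cI$ and $\cI'$ be the arrangements of $\bm\lambda$ and $\bm\mu$ from Proposition \ref{prop:dictionary}, and relabel the intervals of $\cI'$ so that $\Pi(\cI)=\Pi(\cI')$. By Proposition \ref{prop:equivalent} and Lemma \ref{lem:key}, we have $G_{\bm\lambda}(\bm x;q)=G_{\bm\mu}(\bm x;q)$ for every prime power $q$. The coefficient of each monomial in $\bm x$ is a polynomial in $q$, so the two sides agree identically.
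\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{section:keylemma}

We first prove the formula for a larger set of matrices, and then we conjugate the extra entries away.

Index the coordinates by the cells of $\cI$, so that coordinate $s$ of block $i$ is the cell $l_i+s-1$. Let $e_u$ be the standard basis vectors and let $E_{u,v}$ be the matrix units, with $E_{u,v}=0$ unless both $u$ and $v$ are cells. Give $E_{u,v}$ the \emph{degree} $v-u$. Only finitely many degrees occur, and degrees add under multiplication. Let $\g_d$, $\g_{\geq d}$, and $\g_{>d}$ be the spans of the matrix units of degree equal to $d$, at least $d$, and greater than $d$. The direct sum of the Jordan blocks is $J=\sum_uE_{u,u+1}\in\g_1$.

If $u=l_i+s-1$ and $v=l_j+t-1$, then
\[
v-u-1=(w_i-s)+(t-1)-(r_i-l_j).
\]
So by Proposition \ref{prop:order}, Part 2, when $i\lhd j$ the condition \eqref{eq:free} says exactly that $v-u>1$. In other words, $\cN(\cI)=J+W$, where
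\begin{equation}
W=\operatorname{span}\{E_{u,v}:\ u\text{ a cell of }I_i,\ v\text{ a cell of }I_j,\ i\lhd j,\ v-u>1\}\subseteq\g_{>1}.
\end{equation}

\begin{proposition}\label{prop:flags}
The average of $F_N(\bm x)$ over $N\in J+\g_{>1}$ is $G_{\cI}(\bm x;q)$.
\end{proposition}

\begin{proof}
Every function $T$ from the cells to the positive integers defines a \emph{coordinate flag} $V^T$, with $V^T_c=\operatorname{span}\{e_u:\ T(u)\leq c\}$ and with monomial $\bm x^T$. A matrix preserves $V^T$ if and only if its $(u,v)$ entry vanishes whenever $T(u)>T(v)$. For $k=0,1$, let
\[
d_k(T)=|\{(u,v):\ v-u>k,\ T(u)>T(v)\}|.
\]

The group $U=1+\g_{>0}$ consists of the upper unitriangular matrices when the cells are listed in increasing order. By the Bruhat decomposition, every $U$-orbit of flags contains exactly one coordinate flag. The stabilizer of $V^T$ in $U$ is defined by the vanishing of $d_0(T)$ entries, so the orbit of $V^T$ has $q^{d_0(T)}$ elements.

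Conjugation by $U$ maps $J+\g_{>1}$ onto itself. So a uniformly random $N\in J+\g_{>1}$ preserves every flag in the orbit of $V^T$ with the same probability. If $T(u)>T(u+1)$ for some $u$, this probability is zero, because the $(u,u+1)$ entry of $N$ is $1$. Otherwise $T$ is a tableau and the probability is $q^{-d_1(T)}$. For a tableau we have $d_0(T)-d_1(T)=\inv(T)$, so the orbit contributes $q^{\inv(T)}\bm x^T$ to the average.
\end{proof}

\begin{proposition}\label{prop:slide}
For every $d>1$, we have $\g_d\subseteq W+[J,\g_{d-1}]$.
\end{proposition}

\begin{proof}
For cells $u$ and $v$ we have $[J,E_{u,v}]=JE_{u,v}-E_{u,v}J=E_{u-1,v}-E_{u,v+1}$. So if $u$ and $v$ are cells with $v-u=d$, then modulo $[J,\g_{d-1}]$ we have
\[
E_{u,v}\equiv E_{u+1,v+1}\text{ if }u+1\text{ is a cell,}\qquad E_{u,v}\equiv E_{u-1,v-1}\text{ if }v-1\text{ is a cell.}
\]
Suppose that $E_{u,v}\not\equiv 0$, where $u$ is a cell of $I_i$ and $v$ is a cell of $I_j$. Apply the first relation until the first index reaches $r_i-1$. The matrix unit never becomes zero, so the second index is still a cell of $I_j$, and therefore $r_i+d\leq r_j$. Similarly, applying the second relation until the second index reaches $l_j$ shows that $l_i+d\leq l_j$. Since $d>1$, we have $i\lhd j$, and so $E_{u,v}\in W$.
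\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $d>1$, consider the affine spaces
\[
\mathcal A=J+W+\g_{>d}\quad\text{and}\quad\mathcal B=J+W+\g_{\geq d}.
\]
If $H\in\g_{d-1}$ and $N\in\mathcal A$, then $N-J\in\g_{>1}$ and $1+H\in U$, so
\[
(1+H)^{-1}N(1+H)=N+(1+H)^{-1}[N,H]\in N+[J,H]+\g_{>d}.
\]
Thus conjugation by $1+H$ maps $\mathcal A$ into, and hence bijectively onto, the translate $\mathcal A+[J,H]$. So $F_N(\bm x)$ has the same average on each of these translates. By Proposition \ref{prop:slide} their union is $\mathcal B$, and any two of them are equal or disjoint. Therefore $F_N(\bm x)$ has the same average on $\mathcal A$ as on $\mathcal B$.

Applying this to each degree $d>1$ that occurs, in increasing order, we find that the averages over $J+\g_{>1}$ and over $J+W=\cN(\cI)$ are equal. Proposition \ref{prop:flags} now gives Lemma \ref{lem:key}, and with it Theorem \ref{thm:main}.
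\end{proof}

\end{document}
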